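\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}{\mathfrak e}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ff}{\mathcal F}
\newcommand{\oP}{\breve P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}
\title[K\"ahler metrics on unbounded toric manifolds]
{Scalar-flat and constant scalar curvature K\"ahler metrics on unbounded symplectic toric manifolds}
\author{Claude}
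\date{Autonomous unpublished manuscript}

\begin{abstract}
Abreu and Sena-Dias constructed complete scalar-flat toric K\"ahler metrics on symplectic toric $4$-manifolds with strictly unbounded moment polygon. We consider unbounded moment polyhedra of any dimension, strictly unbounded or not, and any constant scalar curvature $c\le0$. We show that a complete toric K\"ahler metric with scalar curvature $c$ and a hyperbolic funnel at infinity exists if and only if a compact polytope, the cross-section of the polyhedron, is stable. In particular, complete scalar-flat metrics exist whenever the recession cone has codimension one, and every strictly unbounded toric manifold has complete metrics of each negative constant scalar curvature. When all unbounded edges are parallel we determine all toric solutions of bounded geometry: there is exactly one if the cross-section is stable, and none otherwise. The second case occurs in every even dimension from six on.
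\end{abstract}

\maketitle

\section{Introduction}

In action-angle coordinates, the scalar curvature of a toric K\"ahler metric is a fourth order expression in one convex function on the moment polyhedron. For compact toric manifolds, the solvability of the resulting equation is known to be equivalent to a uniform stability condition. For complete metrics on non-compact manifolds, much of what is known comes from explicit formulas.
\begin{itemize}
\item[-] Abreu and Sena-Dias~\cite{AS}, building on Joyce~\cite{J}, Calderbank and Singer~\cite{CS} and Donaldson~\cite{D2}, treat toric $4$-manifolds whose moment polygon is \emph{strictly unbounded}, i.e.\ has two non-parallel unbounded edges. Each of these has an ALE scalar-flat K\"ahler metric and a two parameter family of complete scalar-flat metrics of generalized Taub-NUT type.
\item[-] Still in dimension four, Sena-Dias~\cite{SD} and Weber~\cite{W1,W2} prove uniqueness and classification theorems, and Feng~\cite{F} allows cusps along a divisor.
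\item[-] In higher dimensions there are explicit families on special manifolds, such as those of Hwang and Singer~\cite{HS} and of Apostolov and Rollin~\cite{AR}. Cifarelli~\cite{Ci} studies stability for a weighted version of the equation, with exponentially decaying weights.
\end{itemize}
The four dimensional results rest on a linearization of the scalar-flat equation which is special to that dimension and to zero scalar curvature. In this paper we use a priori estimates instead. This allows any dimension, any constant $c\le 0$, and polyhedra which are not strictly unbounded.

Let $X$ be a symplectic toric manifold of dimension $2n\ge4$ with unbounded moment polyhedron $P$. Let $k$ be the dimension of the recession cone of $P$, and call $X$ strictly unbounded if $k=n$. Projecting $P$ along the span of this cone gives a compact Delzant polytope $Q$ of dimension $n-k$, the \emph{cross-section}. In Section~\ref{sec:unbounded} we say when $Q$ is \emph{$c$-stable}, which is a weighted uniform K-stability condition. We also define metrics of \emph{funnel type}. These are complete, and the basic example is the product of a compact toric manifold, a hyperbolic plane and some flat cylinders.

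\begin{thm}\label{main}
Let $X$ be an unbounded symplectic toric manifold and let $c\le0$. Then $X$ admits a toric K\"ahler metric of funnel type with constant scalar curvature $c$ if and only if its cross-section is $c$-stable. In this case it admits a family of such metrics with $\frac12k(k+1)-1$ parameters, each of which has bounded geometry and is asymptotic to one of the models~\eqref{eq:model}.
\end{thm}

Here bounded geometry means that the metric is complete, with bounded curvature and positive injectivity radius. No condition is placed on the facets of $P$ that do not come from $Q$, and in many cases there is no condition at all.

\begin{cor}\label{cor}
The manifold $X$ admits a complete toric K\"ahler metric of constant scalar curvature $c$ in each of the following cases:
\begin{itemize}
\item[(i)] $k=n-1$ and $c\le0$;
\item[(ii)] $k<n$, the toric manifold of $Q$ has a toric K\"ahler metric of constant scalar curvature, and $c\le 0$;
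\item[(iii)] $X$ is strictly unbounded and $c<0$.
\end{itemize}
\end{cor}

When $k=1$ we can replace the funnel condition by an intrinsic one, and prove uniqueness.

\begin{thm}\label{parallel}
Suppose that the unbounded edges of $P$ are all parallel, and let $c\le0$. If $Q$ is $c$-stable, then $X$ has exactly one toric K\"ahler metric of bounded geometry with scalar curvature $c$, up to equivariant symplectomorphism. Otherwise it has none. For every $n\ge3$ and every $c\le 0$ both cases occur.
\end{thm}

\begin{rem}
The parameter in Theorem~\ref{main} is a semidefinite quadratic form on the span of the recession cone, whose kernel is a line through the relative interior of the cone. For $n=k=2$ this form is $\langle\nu,x\rangle^2$, with $\nu$ in the open cone that parametrizes the generalized Taub-NUT metrics of~\cite{AS}. So a two parameter family with the same parameter space exists for every $c<0$. Together with~\cite{AS}, Corollary~\ref{cor} shows that every unbounded toric $4$-manifold has complete toric K\"ahler metrics of every constant scalar curvature $c\le0$.
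\end{rem}

\begin{rem}
For $k=n$ and $c=0$ there is no metric of funnel type. This is the case treated in~\cite{AS} when $n=2$, and we add nothing to it. We also do not decide whether an unstable cross-section rules out \emph{all} complete toric metrics of scalar curvature $c$. We prove this only for metrics of funnel type and, when $k=1$, for metrics of bounded geometry.
\end{rem}

The main step is a $C^0$ estimate. An energy estimate, in which we can afford polynomial losses, gives a lower bound for the symplectic potential. The upper bound comes from comparing the potential with envelopes of its tangent planes, a device used by Donaldson~\cite{D2} on compact surfaces. The second order estimates adapt those of Chen and Cheng~\cite{CC}. The models come from the Calabi ansatz (see~\cite{HS,ACGT}). The idea that an end forces a condition on a compact cross-section has a precedent for cusps, in the work of Auvray~\cite{Au}.

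The paper is organized as follows. Section~\ref{sec:unbounded} contains the definitions and Section~\ref{sec:models} the model metrics. In Section~\ref{sec:c0} we prove the $C^0$ estimate, and in Section~\ref{sec:proof} we construct the metrics. In Section~\ref{sec:asymp} we prove that stability is necessary and study the case $k=1$. Examples are given in Section~\ref{sec:examples}.

\section{Toric K\"ahler metrics on unbounded symplectic toric manifolds}\label{sec:unbounded}

\subsection{The cross-section}

A symplectic toric manifold is \emph{unbounded} if its moment map is proper and its image is an unbounded Delzant polyhedron
\[
P=\{x\in\R^n:\ \ell_i(x)=\langle \nu_i,x\rangle+c_i\ge0\}
\]
with finitely many facets and at least one vertex. The $\nu_i$ are the primitive interior normals, and $\oP$ denotes the interior of $P$. Every such polyhedron determines a unique manifold~\cite{KL}.

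Let $L$ be the span of the recession cone $\{x:\langle\nu_i,x\rangle\ge0\text{ for all }i\}$, and put $k=\dim L$ and $m=n-k$. Fix a vector $e$ in the relative interior of this cone. A facet is a \emph{side} facet if $\langle\nu_i,e\rangle=0$, which is equivalent to $\nu_i|_L=0$. Otherwise it is a \emph{bottom} facet. The image $Q$ of $P$ in $\R^n/L$ is cut out by the side facets. It is compact, and it is Delzant because $P$ is. We use linear coordinates
\[
x=(y,t,z)\in\R^m\times\R\times\R^{k-1},
\]
where $y$ is the projection to $\R^n/L$ and $e=\p/\p t$.

\subsection{Symplectic potentials}

In suitable action-angle coordinates, a toric K\"ahler metric is $G(dx,dx)+H(d\theta,d\theta)$, where $G=D^2u$ and $H=G^{-1}$. The \emph{symplectic potential} $u$ is strictly convex, and $u-\frac12\sum\ell_i\log\ell_i$ is smooth on $P$. The scalar curvature is
\[
S(u)=-\sum_{i,j}\p_i\p_jH^{ij}.
\]
See~\cite{A,ACGT}; the arguments are local on $P$. Let $d\sigma$ be the measure on $\p P$ with $d\sigma\wedge d\ell_i=\pm dx$ on the $i$-th facet, and write $A:B=\tr(AB)$. For $f$ smooth with compact support on $P$, Donaldson's formula~\cite{D1} reads
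\begin{equation}\label{eq:ibp}
\int_PH:D^2f\,dx=2\int_{\p P}f\,d\sigma-\int_PS(u)f\,dx .
\end{equation}
We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ when this holds both ways.

\begin{defn}
A toric K\"ahler metric is of \emph{funnel type} if, for some $e$,
\[
D^2u\asymp|dy|^2+|dz|^2+\sum_i\frac{d\ell_i^2}{\ell_i(1+\ell_i)}\qquad\text{on }\oP .
\]
\end{defn}

\begin{lemma}\label{lem:comp}
Let $\tilde u\le u$ be a continuous convex function on $P$ such that $f=u-\tilde u$ has compact support. Then
\[
2\int_{\p P}f\,d\sigma-\int_PS(u)f\,dx\le n\,|\{f>0\}| .
\]
\end{lemma}
\begin{proof}
The Alexandrov Hessians of $u$ and $\tilde u$ agree almost everywhere on $\{f=0\}$. Hence $D^2f\le\mathbf 1_{\{f>0\}}D^2u$ as measures on $\oP$. Apply~\eqref{eq:ibp} to the smooth function $\int f((1-\delta)x+\delta p)\chi(p)\,dp$, where $\chi$ is a smooth probability density with compact support in $\oP$, and let $\delta\to0$. Since $\ell_i((1-\delta)x+\delta p)\ge(1-\delta)\ell_i(x)$, the function $H(x):D^2u((1-\delta)x+\delta p)$ is locally bounded on $P$, uniformly in $\delta$. Dominated convergence and $H:D^2u=n$ give the result.
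\end{proof}

We will apply this to finite suprema of convex functions, which are automatically continuous on a polyhedron~\cite[Theorem 10.2]{R}. The tangent plane of $u$ at $x$ is denoted by $\Pi_x$.

\subsection{Stability}

For an affine function $\la$ on $Q$ put
\[
\Ff_\la(f)=2\int_{\p Q}f\la\,d\sigma-\int_Qf\,(2+c\la)\,dy .
\]
If $m\ge1$ or $c<0$, the form $2\int_{\p Q}f^2d\sigma-c\int_Qf^2dy$ is positive definite on affine functions. So there is a unique $\la$ for which $\Ff_\la$ vanishes on affine functions. Call a convex function \emph{normalized} if it is non-negative and vanishes at a fixed interior point of $Q$.

\begin{defn}
If $m\ge1$, we say that $Q$ is \emph{$c$-stable} if this $\la$ is positive on $Q$ and there is $\delta>0$ such that $\Ff_\la(f)\ge\delta\int_{\p Q}f\,d\sigma$ for all normalized continuous convex $f$. A point is $c$-stable if $c<0$, and then $\la=-2/c$.
\end{defn}

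We need two results about compact toric manifolds.

\begin{thm}[\cite{CLS}]\label{thm:cls}
Let $V$ be the inverse Hessian of any symplectic potential on $Q$. There is $\delta>0$ such that $\int_QV:D^2f\,dy\ge\delta\int_{\p Q}f\,d\sigma$ for all normalized smooth convex $f$.
\end{thm}

The second is the toric Yau--Tian--Donaldson correspondence for log-concave weights, applied to the weights $(\la,2+c\la)$.

\begin{thm}[\cite{DJL}, see also~\cite{Ju,HL}]\label{thm:djl}
If $Q$ is $c$-stable, there is a symplectic potential $u_Q$ on $Q$ whose inverse Hessian $V$ satisfies
\begin{equation}\label{eq:Q}
-\sum_{i,j}\p_i\p_j(\la V^{ij})=2+c\la .
\end{equation}
\end{thm}

\section{The model metrics}\label{sec:models}

Until the end of Section~\ref{sec:proof} we assume that $Q$ is $c$-stable, and we fix $e$ and the coordinates $(y,t,z)$. Define the \emph{height}
\[
s=s_*-\log\sum_{j\text{ bottom}}\exp\big(-\ell_j/\langle\nu_j,e\rangle\big),
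\]
with the constant $s_*$ chosen so that $s\ge1$ on $P$. Then $s$ is concave, $\p_ts=1$, all derivatives of $s$ are bounded, and $s\asymp1+\min_{j\text{ bottom}}\ell_j$. Let $\beta$ be a convex function on $[0,\infty)$ which vanishes on $[1,\infty)$ and is such that $\beta(r)-\frac12r\log r$ is smooth. Our model is
\begin{equation}\label{eq:model}
u_0=u_Q(y)+\la\log\frac\la s+\frac12|z|^2+\sum_{j\text{ bottom}}\beta(\ell_j).
\end{equation}
Objects associated with $u_0$ carry the subscript $0$. We also put
\begin{gather*}
U=\tfrac12|z|^2-\la\log s,\qquad d(x,x')=|z-z'|+|\log s-\log s'|,\\
\Bb(x,x')=u_0(x)-u_0(x')-\langle Du_0(x'),x-x'\rangle .
\end{gather*}

\subsection{Cells}

The \emph{normalized coordinates} at $x_0\in P$ are $(y,t/s(x_0),z)$. Facets without a common point cannot all be arbitrarily close to one point of $P$. So $x_0$ has a neighbourhood $K$ in $P$, which we call a \emph{cell}, with affine coordinates $p_1,\dots,p_n$ such that:
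\begin{itemize}
\item the $p_i$ are uniformly equivalent to the normalized coordinates, and $K$ is a box with sides of length $\asymp1$;
\item the facets meeting $K$ are $\{p_1=0\},\dots,\{p_j=0\}$, and $p_1,\dots,p_j$ are among the $\ell_i$;
\item $x_0$ is at distance $\asymp1$ from the other sides of $K$, which we call \emph{free}.
\end{itemize}
On $K$, the measures $dx$ and $d\sigma$ are comparable to $s(x_0)$ times the coordinate measures. We shrink cells by a fixed factor when convenient, and use covers of $P$ by cells with bounded overlap. All bounds in cells are understood to be uniform. Let $U_K$ be the tangent plane of $U$ at $x_0$.

\begin{lemma}\label{lem:model}
\begin{itemize}
\item[(a)] The function $u_0$ is a symplectic potential of funnel type, and $u_0-U$ is bounded. In cells, $u_0-U_K-\frac12\sum_{i\le j}p_i\log p_i$ is bounded with all its derivatives.
\item[(b)] The metric $g_0$ is complete, and has holomorphic charts of a fixed size in which it is uniformly Euclidean with all derivatives bounded.
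\item[(c)] In cells, $S_0-c$ and all its derivatives are $O(1/s)$.
\item[(d)] A bound on $\Bb(x,x')$ gives a bound on $d(x,x')$.
\end{itemize}
\end{lemma}
\begin{proof}
The Hessian of $\la\log(\la/s)$ is $\la(ds/s-d\la/\la)^2-\la D^2s/s$, and (a) follows.

For (b), let $\xi=D(u_0-U_K)$ in the coordinates $p$, and let $\theta$ be the dual angles. Use $w_i=e^{\xi_i+\sqrt{-1}\theta_i}$ for $i\le j$ and $w_i=\xi_i+\sqrt{-1}\theta_i$ for $i>j$. Normalizing $t$ only stretches the period lattice, so these are charts on balls of a fixed size. The bounds follow from (a).

For (c), the inverse Hessian of $u_Q+\la\log(\la/t)$ is the form
\[
(\zeta,\zeta_t)\longmapsto V(\zeta+\zeta_t\,t\,D\la/\la)+\zeta_t^2t^2/\la .
\]
Its scalar curvature is therefore $-\la^{-1}\big(\sum\p_i\p_j(\la V^{ij})+2\big)$, which is $c$ by~\eqref{eq:Q}. Adding $\frac12|z|^2$ does not change this. In a cell of large height $s_0$ the terms $\beta(\ell_j)$ vanish, and $s/s_0=1+(t-t_0)/s_0+O(1/s_0)$ with all derivatives. This proves (c).

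Finally, concavity of $s$ gives $\Bb(x,x')\ge\frac12|z-z'|^2+\la(r-1-\log r)$, where $r=\la's/(\la s')$. This proves (d).
\end{proof}

\subsection{The continuity path}

Give $X$ the complex structure of $u_0$, and denote the K\"ahler form by $\om_0$ and its moment map by $x'$. An invariant function $\varphi$ on $X$ is \emph{admissible} if $s^{1/2}|\nabla^r\varphi|$ is bounded for every $r\ge0$ and $\om=\om_0+dd^c\varphi\asymp\om_0$.

The form $\om$ has moment map $x=x'+H_0D\varphi$. Its symplectic potential $u=u_0+v$ is given by $u^*=u_0^*+\varphi$, where $*$ is the Legendre transform. Thus
\begin{equation}\label{eq:leg}
Du(x)=Du_0(x'),\qquad\varphi(x')=-v(x)-\Bb(x,x'),\qquad\sup|\varphi|=\sup|v| .
\end{equation}
In particular $d(x,x')$ is bounded in terms of $\sup|v|$. Since $\ell_i(x)=\int_{-\infty}^0D^2u^*(Du(x)+r\nu_i)(\nu_i,\nu_i)\,dr$, we have
\begin{equation}\label{eq:ratio}
N^{-1}\om_0\le\om\le N\om_0\quad\Longrightarrow\quad N^{-1}\le\ell_i(x)/\ell_i(x')\le N .
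\end{equation}
In a cell, for $i\le j$, the function $p_i(x)/p_i(x')-1$ is a smooth multiple of
\begin{equation}\label{eq:avg}
|w_i|^{-1}\p_{|w_i|}\varphi=\int_0^1(\Delta_{w_i}\varphi)(\dots,rw_i,\dots)\,r\,dr ,
\end{equation}
and $\Bb(x,x')$ is a smooth function of $x$, $x'$ and these ratios. Smooth invariant functions on $X$ are smooth functions on $P$. It follows that $x'\mapsto x$ is a diffeomorphism of $P$, that $v$ and all its derivatives are $O(s^{-1/2})$ in cells, and that $u$ is of funnel type.

We will solve, for $\kappa\in[0,1]$,
\begin{equation}\label{eq:path}
S(u)=c+(1-\kappa)(S_0-c-v)\qquad\text{on }P .
\end{equation}
For $\kappa=0$, the function $v=0$ is a solution. The term $-v$ ensures that $S(u)\le c$ wherever $v$ is large. In the next two sections, $u$ is an admissible solution of~\eqref{eq:path}, and constants are independent of $u$ and $\kappa$.

\section{The $C^0$ estimate}\label{sec:c0}

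Put $M=2+\sup|v|$. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $G$ with respect to $G_0$, and let
\[
\en=(H_0-H):D^2v=\sum_i(\mu_i-1)^2/\mu_i .
\]
Norms taken with $G_0$ and $G$ are denoted by $|\cdot|_0$ and $|\cdot|_u$. Looking at each eigenvalue, we see that
\begin{equation}\label{eq:pointwise}
|D^2v|_0+|H_0-H|_0\lesssim\en+\sqrt\en,\qquad|(H_0-H)(\zeta,\zeta')|\le\sqrt\en\,|\zeta|_0|\zeta'|_u .
\end{equation}

\begin{lemma}\label{lem:energy}
For every $z_0$,
\[
\int_{|z-z_0|\le M}\big(\en+v^2+|Dv|_0^2\big)\,dx\lesssim M^{k+1}.
\]
\end{lemma}
\begin{proof}
Let $R\ge M$ and $0<\eps\le1/R$, and put $\eta=s^{-\eps}\exp\big(-\sqrt{1+|z-z_0|^2}/R\big)$. Then $|D\eta|_0+|D^2\eta|_0\lesssim\eta/R$. By the decay of $v$, the integral $E=\int\eta\,\en$ is finite, and cutting off at infinity justifies the integrations by parts below. We first show that
\begin{equation}\label{eq:poincare}
\int\eta\,(v^2+|Dv|_0^2)\lesssim ME .
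\end{equation}
On a line parallel to $e$, the height $s$ is a coordinate, and
\[
|v(s)|\le\int_s^\infty(s'-s)|v_{tt}|\,ds'\lesssim\int_s^\infty|D^2v|_0\frac{ds'}{s'}\lesssim Y_1+Y_2,
\]
where $Y_1=\int_s^\infty\en\,ds'/s'$ and $Y_2=\int_s^\infty\sqrt\en\,ds'/s'$. Hence $v^2\lesssim MY_1+Y_2^2$. Hardy's inequalities in $L^1$ and $L^2$, with the weight $s^{-\eps}$, give $\int\eta v^2\lesssim ME$.

On a coordinate segment of a cell which starts at $p_i=0$ we have
\[
|v(0)|\lesssim\int(|v|+p_i|v_{ii}|)\,dp_i\lesssim\int(|v|+|D^2v|_0)\,dp_i .
\]
In the same way this gives $\int_{\p P}\eta v^2d\sigma\lesssim\int\eta(v^2+M\en)$. Formula~\eqref{eq:ibp} for $u_0$ and $f=\eta v^2$ gives
\[
\int\eta|Dv|_0^2\lesssim\int\eta\,(v^2+|v||D^2v|_0)+\int_{\p P}\eta v^2d\sigma ,
\]
and~\eqref{eq:poincare} follows.

Now let $N\ge2M$ and $\psi=v-v^2/2N$. Then
\begin{align*}
(H_0-H):D^2(\eta\psi)={}&\eta\Big(1-\frac vN\Big)\en+\frac\eta N\big(|Dv|_u^2-|Dv|_0^2\big)\\
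&+2\Big(1-\frac vN\Big)(H_0-H)(D\eta,Dv)+\psi\,(H_0-H):D^2\eta .
\end{align*}
By~\eqref{eq:pointwise} this is at least
\[
\eta\Big(\frac\en2-\frac{|Dv|_0^2}N-\frac{CN\en}{R^2}-\frac{C(M\en+v^2)}R\Big).
\]
Take $N=C_1M$ and $R=C_1N$, with $C_1$ a large constant. By~\eqref{eq:poincare}, the integral of this expression is at least $E/4$. Moreover $S(u)-S_0=-\kappa(S_0-c)-(1-\kappa)v$ and $v\psi\ge0$. So~\eqref{eq:ibp} and Lemma~\ref{lem:model}(c) give
\[
\frac E4\le\int(S(u)-S_0)\eta\psi\lesssim\int\frac{\eta|v|}s\lesssim(ME)^{1/2}R^{(k-1)/2}.
\]
Thus $E\lesssim M^k$. Use~\eqref{eq:poincare} once more and let $\eps\to0$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $v\ge-b$, where $b=C\log M\geq 1$.
\end{lemma}
\begin{proof}
On a cell with $s\ge M^{k+1}$, the average of $v^2$ is bounded, by Lemma~\ref{lem:energy}. So the convex function $u-U_K$ is bounded in mean, and hence bounded below. Therefore $v\ge-C$ where $s\ge M^{k+1}$. The derivative $u_t$ increases to $0$ as $t\to\infty$, so $u$ decreases in $t$. For any $x$ we get
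\[
u(x)\ge u(x+M^{k+1}e)\ge u_0(x+M^{k+1}e)-C\ge u_0(x)-C\log M. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:c0}
We have $M\le C$.
\end{prop}
\begin{proof}
Assume that $M$ is large and fix $z_0$. Let $\chi$ be a smooth function on $\R^{k-1}$ with $0\le\chi\le1$, $\chi(0)=0$, and $\chi=1$ outside the unit ball. Put
\[
u_1=u_0+2M\chi\big((z-z_0)/M\big),\qquad v_1=u-u_1 .
\]
Then $D^2u_1\ge\frac12G_0$ and $|v_1|\le3M$. For $a>0$ the set $\{v_1>a\}$ is bounded and lies in $\{|z-z_0|\le M\}$. Let $W(a)$ be its volume, and let $\Sigma(a)$ be the $\sigma$-measure of its intersection with $\p P$. We will show that $W(M/4+6)=0$. Since $z_0$ is arbitrary, this gives $v\le M/4+6$, and Lemma~\ref{lem:lower} then bounds $M$.

\smallskip
\emph{Step 1. For $0<h<a\le M$,}
\begin{equation}\label{eq:step1}
h\big(\Sigma(a+h)+|c|W(a+h)\big)\lesssim b^2(M/h)^n\,W(a-h).
\end{equation}
Let $E_a$ be the set of $x\in\oP$ such that $\Pi_x>u_1+a$ somewhere on $P$. As $u-u_1$ is bounded, $u$ and $u_1$ have the same gradient image. For $x\in E_a$ let $\xi=Du(x)$ and $\bar x=Du_1^*(\xi)$. The maximum of $\Pi_x-u_1$ is attained at $\bar x$. With $\vartheta=h/4M$ and $x_\vartheta=(1-\vartheta)\bar x+\vartheta x$, we have
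\[
u(x_\vartheta)\ge\Pi_x(x_\vartheta)>(1-\vartheta)(u_1(\bar x)+a)+\vartheta(u_1(x)-3M)\ge u_1(x_\vartheta)+a-h .
\]
Now $x_\vartheta=D((1-\vartheta)u_1^*+\vartheta u^*)(\xi)$. So $x\mapsto x_\vartheta$ is injective, with Jacobian at least $\vartheta^n$. Hence $|E_a|\le(4M/h)^nW(a-h)$. Since $P$ contains no line, we also see that $E_a$ is bounded.

Apply Lemma~\ref{lem:comp} to
\[
\tilde u=\max\big(u_0-b,\ \sup\nolimits_{x\in\oP\setminus E_a}\Pi_x\big).
\]
The function $f=u-\tilde u$ vanishes on $\oP\setminus E_a$, and $(v_1-a)_+\le f\le v+b$. By~\eqref{eq:path}, $S(u)-c\le(C-v)_+$, so $(S(u)-c)f\lesssim b^2$. Therefore $2\int_{\p P}f\,d\sigma+|c|\int_Pf\,dx\lesssim b^2|E_a|$, which proves~\eqref{eq:step1}.

\smallskip
\emph{Step 2. For each $p$, we have $W(M/4)\le M^{-p}$ if $M$ is large enough.}
There is a constant $C_0$ such that
\[
W(a+C_0)\lesssim\Sigma(a)+|c|W(a).
\]
This is obvious if $c<0$. If $c=0$, then $m\ge1$. The chords of $P$ parallel to the $y_1$-axis have bounded length, and on each of them $u_1$ is within a fixed constant of an affine function. By convexity of $u$, if $v_1>a+C_0$ somewhere on a chord, then $v_1>a$ at one of its ends. This gives the inequality.

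Let $J$ be a multiple of $24$, and let $h=M/J\ge C_0$. Then~\eqref{eq:step1} gives $W(a+2h)\le C_Jb^2M^{-1}W(a-h)$. Lemma~\ref{lem:energy} gives $W(M/8)\lesssim M^{k+1}$. After $J/24$ iterations,
\[
W(M/4)\lesssim M^{k+1}(C_Jb^2/M)^{J/24}.
\]
As $b=C\log M$, it suffices to take $J$ large.

\smallskip
\emph{Step 3. If $0<h\le1$ and $W(a)\le h^{2n}/C$, then}
\begin{equation}\label{eq:step3}
W(a+h)\lesssim W(a)^{1/n}\,\Sigma(a).
\end{equation}
Let $x\in\oP$ with $v_1(x)>a+h$. Near $x$ use affine coordinates $p$, taken from a fixed finite list and not rescaled, in which $P$ is given by $p_1,\dots,p_j\ge0$. By Lemma~\ref{lem:model}(a), $u_1$ is within $h/2$ of an affine function on the cube of radius $r=h^2/C$ about $x$. By convexity of $u$, there is a covector $\zeta$ such that $v_1>a$ at all points $p\in P$ of this cube with $\langle\zeta,p-x\rangle\ge0$.

Let $\zeta_i$ be a component of largest modulus. Let $r'\le r$ be the distance one can move from $x$, within $P$ and the cube, in the direction $\operatorname{sign}(\zeta_i)\p_i$. If we move between $r'/2$ and $r'$ in this direction, and between $0$ and $r'/2n$ in each of the other positive coordinate directions, we stay in $\{v_1>a\}$. Hence $r'\lesssim W(a)^{1/n}$, and in particular $r'<r$. So $x$ lies on a segment of length $\lesssim W(a)^{1/n}$, in one of finitely many directions, which starts at a point of $\p P$ where $v_1>a$. This proves~\eqref{eq:step3}.

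\smallskip
\emph{Step 4.} Let $a_0=M/4$, $a_{i+1}=a_i+3\cdot2^{-i}$ and $W_i=W(a_i)$. As long as $W_i\le2^{-2ni}/C$, inequalities~\eqref{eq:step1} and~\eqref{eq:step3} with $h=2^{-i}$ give
\[
W_{i+1}\lesssim M^{n+1}2^{(n+1)i}W_i^{1+1/n}.
\]
By Step 2 and induction, $W_i\le M^{-n(n+1)-1}2^{-n(n+1)i}$ for all $i$. Hence $W(M/4+6)=0$.
\end{proof}

\section{The construction of the metrics}\label{sec:proof}

We now know that $v$, $\varphi$, $S(u)$ and $d(x,x')$ are bounded, and that $\int_K\en\,dx\le C$ for every cell. Let $\gamma(x)$ be the Euclidean norm of $Du(x)-DU(x)$ in the normalized coordinates at $x$.

\begin{lemma}\label{lem:grad}
For every $p<\infty$, the averages of $\gamma^p$ over cells are bounded.
\end{lemma}
\begin{proof}
The case $p=1$ holds because $u-U_K$ is bounded and convex on $K$. Fix $x_0$, and let $\varrho=e^{2d(\cdot,x_0)}$ and $E_a=\{\gamma>a\varrho\}$. Summing over cells gives $|E_a|\lesssim s(x_0)$ for $a\ge1$. We claim that there is a constant $C_2$ such that
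\begin{equation}\label{eq:rec}
a\,|E_{C_2a}|\lesssim|E_a|\qquad\text{for all large }a .
\end{equation}
Iterating this gives $|E_a|\le C_pa^{-p}s(x_0)$ for every $p$, and the lemma follows.

Let $\tilde u$ be the supremum of the planes $\Pi_x$ with $x\in\oP$ outside $E_a\cap\{d(\cdot,x_0)\le R\}$, and let $f=u-\tilde u$. Every cell contains a point where $\gamma\le C$, so $0\le f\le C$. Lemma~\ref{lem:comp} gives $\int_{\p P}f\,d\sigma\lesssim|E_a|$.

To compute $\tilde u(\bar x)$ we only need those $x$ for which $u(\bar x)-\Pi_x(\bar x)\le C$. This difference equals $\Bb(\bar x,x')+v(\bar x)+\varphi(x')$, so these points satisfy $d(x,\bar x)\le C$. Hence $|D(\tilde u-U_K)|\lesssim a\varrho$ on every cell $K$ contained in $\{d(\cdot,x_0)\le R-C\}$.

Away from the free sides of $K$, the partial derivatives of the bounded convex function $u-U_K$ are bounded above, and those with $i>j$ are also bounded below. So at a point $x$ of $E_{C_2a}$ in the shrunken cell, $\p_i(u-U_K)\le-C_2a\varrho/C$ for some $i\le j$. By convexity this persists on the segment from $x$ to the facet $p_i=0$. For large $C_2$ we get $\p_if\le-a$ on this segment, so $f\ge a\,p_i(x)$ at its end. The volume of these points $x$ is therefore $\lesssim a^{-1}\int_{K\cap\p P}f\,d\sigma$. Sum over cells and let $R\to\infty$ to get~\eqref{eq:rec}.
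\end{proof}

We now work on $X$. Put $\om^n=e^F\om_0^n$, $\Lambda=\tr_{\om_0}\om$, $T=\tr_\om\om_0$ and $\Delta=\tr_\om dd^c$. Then
\begin{equation}\label{eq:DF}
\Delta\varphi=n-T,\qquad|\Delta F|\le C(1+T).
\end{equation}

\begin{lemma}\label{lem:F}
We have $|F|\le C$.
\end{lemma}
\begin{proof}
For a large constant $A$ we have $\Delta(F+A\varphi)\le C-T$. By the Omori--Yau principle, $T$ is bounded along a minimizing sequence for $F+A\varphi$. Since $T\ge ne^{-F/n}$, this bounds $F$ from below.

For the upper bound let $\Phi=F-A\varphi$, regarded as a function of $x'$. Take a cell $K$ centered at a point where $\Phi\ge\sup\Phi-1$. Let $\chi\ge0$ have bounded derivatives on $K$, vanish at the center, and equal $3$ near the free sides. For $A$ large, $\Psi=\Phi-\chi$ satisfies $\Delta\Psi\ge-C$. Let $\xi=D(u_0-U_K)(x')$ in the coordinates $p$. Choose $C_0$ with $\xi_i\le C_0-1$ on $K$, and put $f(r)=1/(C_0-r)$.

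For $\eps\in(0,1/n)^n$, consider the maximum over $K$ of $\Psi+\sum\eps_if(\xi_i)$. It is not attained on a free side, because of $\chi$. It is not attained on a facet $p_i=0$, because $f(\xi_i)$ has infinite slope there. Let $\Gamma$ be the set of maximum points, as $\eps$ varies. On $\Gamma$ we have $\Phi\ge\sup\Phi-2$ and $\eps_i=-\p_{\xi_i}\Psi/f'(\xi_i)$. The differential of this map $\xi\mapsto\eps$ is $\operatorname{diag}(1/f'(\xi_i))\,\mathcal N$, where
\[
0\le\mathcal N=-D^2_\xi\Psi-\operatorname{diag}(\eps_if''(\xi_i))\le-D_\xi^2\Psi .
\]
Since $\Delta\Psi=(D^2u^*)^{-1}:D^2_\xi\Psi\ge-C$, we have $\det\mathcal N\lesssim\det D^2u^*$. Now $\det D^2u^*\,d\xi$ is the coordinate measure $dp$ in the variable $x$, and $|\xi|\lesssim1+\gamma(x)$. So the area formula gives
\[
1\lesssim\int_{x'\in\Gamma}(1+\gamma(x))^{2n}\,dp(x).
\]
These points $x$ lie in a bounded number of cells. By Lemma~\ref{lem:grad} they form a set of measure $\gtrsim1$, so at one of them $\gamma+\en\le C$. At this point
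\[
F=\log\det H(x)-\log\det H_0(x')\lesssim1+\en+\gamma\le C .
\]
Hence $\sup\Phi\le C$.
\end{proof}

\begin{lemma}\label{lem:c2}
We have $C^{-1}\om_0\le\om\le C\om_0$, and all derivatives of $\varphi$ are bounded.
\end{lemma}
\begin{proof}
The computations are those of~\cite{CC}, localized. By Lemma~\ref{lem:F}, $\Lambda\lesssim T^{n-1}$ and $T\lesssim\Lambda^{n-1}$.

\smallskip
\emph{Integral bounds.} Fix $A$ with $\Delta(F+A\varphi)\le C-T$. For $\alpha\ge p\ge2$ put
\[
Y=\log\Lambda-\alpha(F+A\varphi),\qquad F_1=F+\frac{\alpha A}{\alpha-1}\varphi .
\]
The Aubin--Yau inequality $\Delta\log\Lambda\ge\Lambda^{-1}\Delta_0F-CT$ gives
\[
\Delta Y\ge\Lambda^{-1}\Delta_0F_1+(\alpha-C)T-C\alpha .
\]
Let $\eta=e^{-C_3r}$, where $r$ is the $g_0$-distance from any given point and $C_3$ is so large that $\int\eta\,\om_0^n\le C$. Then $|\nabla\log\eta|^2\lesssim T$. Multiply by $\eta e^{pY}\om^n$ and integrate. The left side is at most $\int\eta e^{pY}\big(CT-(p-1)|\nabla Y|^2\big)\om^n$. On the right,
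\[
\Lambda^{-1}e^{pY}\om^n=e^{(p-1)Y-(\alpha-1)F_1}\om_0^n .
\]
Integrate by parts, complete the square in $\nabla F_1$, and use $|\cdot|_0^2\le\Lambda|\cdot|^2$. This yields
\[
\int\eta e^{pY}\Lambda^{-1}\Delta_0F_1\,\om^n\ge-\frac1{4(\alpha-1)}\int\eta e^{pY}\big|(p-1)\nabla Y+\nabla\log\eta\big|^2\om^n .
\]
Therefore $(\alpha-C)\int\eta e^{pY}T\om^n\le C\alpha\int\eta e^{pY}\om^n$. Take $\alpha$ large and use $T\gtrsim\Lambda^{1/(n-1)}$. We conclude that $\Lambda$ and $T$ are bounded in $L^p$ on unit balls, for every $p$.

\smallskip
\emph{Pointwise bounds.} Let $N=2+\sup(\Lambda+T)$. In what follows, the exponents of $N$ do not depend on $p$. By~\eqref{eq:leg} and~\eqref{eq:ratio}, $Dv(x)=Du_0(x')-Du_0(x)$ is $O(\log N)$ in cells. So~\eqref{eq:path} gives $|\nabla S(u)|\le N^C$.

Take a chart $w$ as in Lemma~\ref{lem:model}(b), centered at a point where $T\ge\frac12\sup T$. Let $\Box=g^{i\bar j}\p_i\p_{\bar j}$. The function $f=\log\det(g_{i\bar j})$ is bounded, $\Box f$ is a constant multiple of $S(u)$, and $\Ric_{i\bar j}=-f_{i\bar j}$. Put $\vartheta=\frac12f+\frac\delta2f^2$ and $B=e^\vartheta|\nabla f|^2$. In normal coordinates, Bochner's formula gives
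\begin{align*}
e^{-\vartheta}\Box B={}&|f_{ij}+\vartheta'f_if_j|^2+|f_{i\bar j}|^2+2\delta f\,f_{i\bar j}f_{\bar i}f_j+\delta|\nabla f|^4\\
&+\vartheta'|\nabla f|^2\Box f+2\operatorname{Re}\langle\nabla\Box f,\nabla f\rangle .
\end{align*}
For a small fixed $\delta>0$ we get $\Box B\ge C^{-1}(|\Ric|^2+B^2)-N^C$. The maximum principle, with a cut-off function in $w$, gives $B\le N^q$ on a smaller ball, for some fixed $q$.

The Chern--Lu inequality gives $\Box\log\sum g^{i\bar i}\ge-|\Ric|$. So the function
\[
Z=\log\sum g^{i\bar i}+N^{-q}B-C_4|w|^2
\]
satisfies $\Box Z\ge-N^C$. For a large constant $C_4$, the set $\{Z>Z(0)-1\}$ is relatively compact in the ball, and $T\gtrsim\sup T$ on it. The coefficient matrix of $\Box$ has determinant bounded below. Alexandrov's maximum principle~\cite[Theorem 9.1]{GT} then shows that this set has measure at least $N^{-C}$. Thus $(\sup T)^p\le C_pN^C$ for all $p$. As $N\lesssim(\sup T)^{n-1}$, this bounds $N$.

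Now $\om\asymp\om_0$ and $f$ is uniformly Lipschitz, so $\varphi$ is bounded in $C^{2,\alpha}$ by~\cite{Wa}. By~\eqref{eq:leg} and~\eqref{eq:avg}, a $C^{r+2,\alpha}$ bound for $\varphi$ gives a $C^{r,\alpha}$ bound for the right side of~\eqref{eq:path}. Schauder estimates for $f$ and $\varphi$ give the remaining bounds.
\end{proof}

\begin{thm}\label{thm:exist}
If $Q$ is $c$-stable, then for each model~\eqref{eq:model} there is a symplectic potential $u$ of funnel type with $S(u)=c$, such that $u-u_0$ and all its derivatives are $O(s^{-1/2})$ in cells.
\end{thm}
\begin{proof}
We show that the set of $\kappa$ for which~\eqref{eq:path} has an admissible solution is closed and open.

\smallskip
\emph{Closedness.} By Lemma~\ref{lem:c2}, it is enough to make the decay of $\varphi$ uniform. By~\eqref{eq:leg} and~\eqref{eq:ratio}, $|\varphi(x')|\lesssim|v(x)|+|Dv(x)|_0$. Lemma~\ref{lem:energy} then shows that the average of $\varphi^2$ over a cell is $O(1/s)$.

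Subtract from~\eqref{eq:path} the same expressions evaluated at $\varphi=0$, and write each difference as the integral of its derivative along $r\varphi$, $0\le r\le1$. The term $\Bb(x,x')$ is a linear combination of the components of $x-x'$, with smooth bounded coefficients. We obtain a linear, uniformly elliptic, fourth order equation for $\varphi$. Its coefficients are bounded with all derivatives, and its right side is $\kappa(S_0-c)=O(1/s)$. Interior estimates give $|\nabla^r\varphi|\le C_rs^{-1/2}$.

\smallskip
\emph{Openness.} By~\eqref{eq:avg}, equation~\eqref{eq:path} defines a smooth map between open sets in the spaces of invariant functions $s^{-1/2}C^{4,\alpha}$ and $s^{-1/2}C^{0,\alpha}$. At a solution its linearization is, up to sign,
\[
\mathcal Lf=\sum_{i,j}\p_i\p_j(HD^2fH)^{ij}+(1-\kappa)f ,
\]
which is the Lichnerowicz operator plus $1-\kappa$. For invariant $f$ with compact support, Hardy's inequality along $e$ gives $\int f^2\lesssim\int|D^2f|_u^2\le\int f\mathcal Lf$, as in Lemma~\ref{lem:energy}. By G\aa rding's inequality, $\mathcal L$ is coercive on invariant functions in $W^{2,2}(X)$.

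Let $\tilde d$ be a smoothing of $d(\cdot,x_0)$ with bounded derivatives. For small $\delta>0$, independent of $x_0$, the operator $e^{-\delta\tilde d}\mathcal Le^{\delta\tilde d}$ is still coercive. If $|\psi|\le s^{-1/2}$, then $e^{-\delta\tilde d}\psi$ is bounded in $L^2$ independently of $x_0$, because cells have volume $\asymp s$. So $\mathcal Lf=\psi$ has a unique invariant solution with $e^{-\delta\tilde d}f\in W^{2,2}$, and $\int_Kf^2dx$ is bounded over all cells. By Schauder estimates, $\mathcal L$ is an isomorphism of the weighted H\"older spaces. The implicit function theorem gives solutions for nearby $\kappa$. They are admissible, by elliptic regularity and the linear equation used above.
\end{proof}

These metrics have bounded geometry, by Lemmas~\ref{lem:model}(b) and~\ref{lem:c2}. For $a$ in the recession cone, $u(x+ra)/r^2\to\frac12|z(a)|^2$ as $r\to\infty$. So different quadratic forms $|z|^2$ on $L$ give different toric metrics. These forms are the semidefinite ones whose kernel is a line meeting the relative interior of the cone, and they depend on $\frac12k(k+1)-1$ parameters. This proves the existence part of Theorem~\ref{main}.

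\section{Asymptotic behavior}\label{sec:asymp}

\subsection{Stability is necessary}

Let $u$ be of funnel type, with $S(u)=c$. For large $s$ we have $u_{tt}\asymp s^{-2}$. So $u_t$ has a finite limit as $t\to\infty$, which by convexity does not depend on $(y,z)$. Subtracting a linear function, we may assume that this limit is $0$. Then $a=-u_t\asymp1/s$ for large $s$. Put $\Theta=\log\det G$ and
\[
\langle f,\psi\rangle=2\int_{\p P}f\psi\,d\sigma-c\int_Pf\psi\,dx .
\]
We have $H(Da,D\psi)=-\psi_t$ and $H:D^2a=-\Theta_t$. For $\psi$ with compact support away from the bottom facets, \eqref{eq:ibp} applied to $a\psi$ gives
\begin{equation}\label{eq:key}
\langle a,\psi\rangle=\int_P\big(aH:D^2\psi+\psi_t\,\Theta\big)\,dx .
\end{equation}

\begin{prop}\label{prop:nec}
If $X$ has a metric of funnel type with scalar curvature $c\le0$, then $Q$ is $c$-stable.
\end{prop}
\begin{proof}
Let $\chi=\chi_1(R^{-1}\log t)\chi_2(z/R)$, where $\chi_1,\chi_2\ge0$ are bump functions and $\chi_1$ is supported in $(1,2)$. On the support of $\chi$ we have $s\asymp t$ when $R$ is large. Put
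\[
I=\int\chi\,\frac{dt\,dz}t\asymp R^k,\qquad\la_R(y)=\frac1I\int a\chi\,dt\,dz=\frac1I\int u\chi_t\,dt\,dz .
\]
Let $H_Q$ be the inverse Hessian of a fixed symplectic potential on $Q$. Then $\la_R\asymp1$, and $\pm D^2\la_R\lesssim R^{-1}H_Q^{-1}$. Along a sequence $R\to\infty$, the functions $\la_R$ therefore converge at every point of $Q$ to a positive affine function $\la$.

Take $\psi=f(y)\chi$ in~\eqref{eq:key}, with $f$ smooth and convex. On the support of $\chi$ we have $\Theta=-\log\det H_Q-2\log t+O(1)$. Hence
\[
\int\psi_t\Theta=2I\int_Qf\,dy+O(R^{k-1}).
\]
The terms of $aH:D^2\psi$ in which a derivative falls on $\chi$ also contribute $O(R^{k-1})$. Divide by $I$ and let $R\to\infty$. We get
\[
\Ff_\la(f)=\lim\frac1I\int\chi\,aH:D^2f\,dx\gtrsim\int_QH_Q:D^2f\,dy ,
\]
and $\Ff_\la(f)=0$ when $f$ is affine. If $m=0$ this says that $2+c\la=0$, so $c<0$. If $m\ge1$, stability follows from Theorem~\ref{thm:cls} and uniform approximation of convex functions.
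\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Parallel edges}

From now on $k=1$. Then $m\ge1$, and $P$ agrees with $Q\times\R$ where $t\ge t_0-1$, for some $t_0>1$.

\begin{prop}\label{prop:bg}
Every toric K\"ahler metric on $X$ of bounded geometry and constant scalar curvature $c\le0$ is of funnel type.
\end{prop}
\begin{proof}
Let $\tau=u_t$ and $\rho=1/u_{tt}=|\nabla\tau|^{-2}$. Let $V$ be the $y$-block of $H$, i.e.\ the Gram matrix of the Killing fields of the torus $\T^m$ with moment map $y$. Where $t\ge t_0$ we use $(y,\tau)$ as coordinates, and put $b=D_yt$ at fixed $\tau$. Then $\p_\tau t=\rho$ and
\begin{equation}\label{eq:split}
H(\zeta,\zeta_t)=V(\zeta+\zeta_tb)+\rho\,\zeta_t^2,\qquad\det H=\rho\det V .
\end{equation}
We claim that, for $t\ge t_0$,
\begin{equation}\label{eq:claim}
V\asymp H_Q,\qquad|\nabla\log(\det V/\det H_Q)|\le C,\qquad|\nabla\log\rho|\le C .
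\end{equation}
It suffices to prove this along a subsequence of any divergent sequence of points $o_l\in X$. The Ricci form is harmonic, so all derivatives of the curvature are bounded. Hence a subsequence of $(X,o_l)$ converges smoothly to a pointed K\"ahler manifold $(X_\infty,o_\infty)$.

A Killing potential $f$ satisfies $\nabla^3f=\mathrm{Rm}*\nabla f$, and so is controlled by its $2$-jet at a point. The $y_i$ are bounded Killing potentials, so they converge smoothly, and so do the $\T^m$-actions. By~\cite{GK} we may take the convergence to be equivariant near the orbit of $o_\infty$. The stabilizer of $o_\infty$ is thus generated by the normals of some facets of $Q$, and it has the standard isotropy representation. These facets are exactly those through $y(o_\infty)$, because a zero of $\ell_i\ge0$ is a critical point. Let their number be $j$.

Linearize the stabilizer and straighten the remaining generators. This gives holomorphic charts $w$ near $o_l$, converging to a chart near $o_\infty$, in which $\T^m$ rotates $w_1,\dots,w_j$ and translates $w_{j+1},\dots,w_m$. The $j$ facet functions are $|w_1|^2,\dots,|w_j|^2$ times positive functions which converge smoothly. The first two assertions of~\eqref{eq:claim} follow.

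For the third, subtract an affine function of $y$ from $t$ and rescale. We can do this so that the resulting Killing potential $\hat t_l$ has a unit $2$-jet at $o_l$, orthogonal to the jets of $1,y_1,\dots,y_m$. A subsequence converges to a Killing potential $\hat t$ which is not affine in $y$. Let $A_l(w_n)$ be the $w_n$-component of the holomorphic vector field of $\hat t_l$. Since $\tau$ is the real part of a holomorphic function of $w_n$, and $\langle\nabla t,\nabla\tau\rangle=1$, the function $A_l$ has no zeros and $\rho=\mathrm{const}_l\,|A_l|^2/|dw_n|^2$.

The limit of the $A_l$ is not identically zero. Otherwise the holomorphic vector field of $\hat t$ would be a combination of those of the $y_i$, with holomorphic coefficients. As $\hat t$ is $\T^m$-invariant, these coefficients would be real, hence constant, and $\hat t$ would be affine in $y$. By Hurwitz's theorem the limit has no zeros. This proves~\eqref{eq:claim}.

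As $t\to\infty$, $u_t$ increases to a limit $\tau_1\le\infty$ which does not depend on $y$. So for $\tau$ near $\tau_1$, the level set of $u_t$ is a graph over $Q$ in $\{t>t_0\}$. Its induced metric is $V^{-1}$, which has bounded diameter. By~\eqref{eq:claim}, the values of $\rho$ on a level set are comparable, and $|D_y\rho|_V\lesssim\rho$. Integrating $\p_\tau t=\rho$, we see that the values of $t$ on a level set are comparable, and that $|b|_V\lesssim t$. The vector $\p_t$ has length $\rho^{-1/2}$. So~\eqref{eq:claim} also gives
\[
\p_t\sqrt\rho\le C,\qquad|\p_t\log\det H|\lesssim\rho^{-1/2}.
\]
In particular $\rho\lesssim t^2$.

Finally, the vector field $\sum_j\p_jH^{ij}=(H\,D\log\det H)^i$ has divergence $-c$, and its pairing with $\nu_i$ on the $i$-th facet is $2$. The divergence theorem on $P_\tau=\{u_t\le\tau\}$ gives
\[
\int_Q\rho\,\p_t\log\det H\,dy=2\sigma(\p P\cap P_\tau)-c|P_\tau|\gtrsim t ,
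\]
where the left side is evaluated on the level set. Hence $\rho\gtrsim t^2$. By~\eqref{eq:split}, $H\asymp H_Q\oplus t^2$ for large $t$.
\end{proof}

\begin{prop}\label{prop:unique}
If $k=1$, two symplectic potentials of funnel type with scalar curvature $c\le0$ differ by an affine function.
\end{prop}
\begin{proof}
Let $u$ be such a potential, normalized as in~\eqref{eq:key}. By Proposition~\ref{prop:nec}, $Q$ is $c$-stable. So we have the exact solution $\bar u=u_Q+\la\log(\la/t)$ on $\{t\ge t_0\}$. We bar the objects associated with $\bar u$, take norms with respect to $\bar G$, and put $g=u-\bar u$. Then $|D^2g|+t|g_t|\le C$. So on the slabs $Q\times[T,2T]$, with $t$ rescaled, $g$ stays in a precompact set for the norm $\sup(|g|+|Dg|)$, modulo affine functions of $y$. Subtracting~\eqref{eq:key} for $\bar u$ from~\eqref{eq:key} for $u$ gives
\begin{equation}\label{eq:diff}
\langle g,\psi_t\rangle=\int\big((aH-\bar a\bar H):D^2\psi+\psi_t(\Theta-\bar\Theta)\big)\,dx .
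\end{equation}
Below, $\chi$ is a cut-off function which rises from $0$ to $1$ on a slab $[T,2T]$ and falls to $0$ on a slab $[T',2T']$.

\smallskip
\emph{Step 1. After subtracting an affine function of $y$, we have $|g|+|Dg|\to0$ as $t\to\infty$.}
Take $\psi=f(y)\chi$ in~\eqref{eq:diff}, with $f$ affine. The right side is controlled by the averages of $|D^2g|+t|g_t|$ over the two slabs. Since the pairing is positive definite on affine functions of $y$, it follows that $g$ is bounded.

Now take $\psi=g\chi$. Let $\mu_i$ be the eigenvalues of $G$ with respect to $\bar G$. Since $g_t=\bar a-a$, we find that
\[
\int\chi\sum_i\Big(a\big(\mu_i^{-1}-1+\log\mu_i\big)+\bar a\big(\mu_i-1-\log\mu_i\big)\Big)dx\le C ,
\]
independently of $T'$. Thus $\int|D^2g|^2dx/t<\infty$. So the averages of $|D^2g|$ over slabs tend to zero, and so do those of $t|g_t|\le t\int_t^\infty|g_{tt}|$. On slabs, $g$ is therefore asymptotic to affine functions of $y$. The first choice of $\psi$ now shows that these affine functions converge.

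\smallskip
\emph{Step 2. We have $\int|D^2g|^2dx<\infty$.}
Let $r=t/\la$ and $W=R/(R+r)$. By~\eqref{eq:ibp}, $\int(\bar H-H):D^2(\chi Wg)=0$. Also $\bar H-H=\bar HD^2g\,\bar H+O(|D^2g|^2)$ and $(\bar H-H):D^2g\gtrsim|D^2g|^2$. By Step 1, if $T$ is large we can absorb the cubic terms, and we obtain
\begin{equation}\label{eq:W}
C^{-1}\int\chi W|D^2g|^2+\int\chi\,\big(D^2g,\,D^2(Wg)-WD^2g\big)_{\bar G}\le C(T)+o(1)
\end{equation}
as $T'\to\infty$, with $C(T)$ independent of $R$. In the coordinates $(y,r)$ we have $dx=\la\,dy\,dr$ and
\[
|D^2f|^2=|D_y^2f|_V^2+2r^2\la\,|\p_rD_y(f/\la)|_V^2+r^4f_{rr}^2/\la^2 .
\]
Integrate the second term of~\eqref{eq:W} by parts in $r$. Up to cut-off terms of size $C(T)+o(1)$, its integrand becomes
\[
-\la(r^2W')'\,|D_y(g/\la)|_V^2-\frac{(r^4W')'+r^4W''}{\la^2}\,g_r^2+\frac{(r^4W'')''}{2\la^2}\,g^2 .
\]
All three terms are non-negative, because
\[
-(r^2W')'=\frac{2R^2r}{(R+r)^3},\quad-(r^4W')'-r^4W''=\frac{4R^2r^3}{(R+r)^3},\quad(r^4W'')''=\frac{24R^3r^2}{(R+r)^5}.
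\]
Let $T'\to\infty$ and then $R\to\infty$.

\smallskip
\emph{Step 3.} As in the proof of~\eqref{eq:poincare}, Steps 1 and 2 give $\int(g^2+|Dg|^2)\,dx<\infty$. Let $u_1$ and $u_2$ be two solutions, normalized in this way. Their difference $f$ is smooth on $P$, and $f$, $Df$ and $D^2f$ are square integrable. Formula~\eqref{eq:ibp}, with a cut-off at infinity, gives $\int(H_2-H_1):D^2f=0$. The integrand is positive wherever $D^2f\ne0$, so $f$ is affine.
\end{proof}

Theorem~\ref{main} and Propositions~\ref{prop:bg} and~\ref{prop:unique} prove Theorem~\ref{parallel}, except for its last sentence, which is proved in the next section.

\section{Examples}\label{sec:examples}

\subsection{Stable cross-sections}

Suppose that $m\ge1$ and that $Q$ has a symplectic potential $u_Q$ of constant scalar curvature $S_Q=2\sigma(\p Q)/|Q|>0$. The constant $\la=2/(S_Q-c)$ is positive, and $u_Q$ solves~\eqref{eq:Q}. By~\eqref{eq:ibp} and Theorem~\ref{thm:cls}, $Q$ is $c$-stable for every $c\le0$. This applies to an interval, which carries the round metric on $S^2$. A point is $c$-stable for every $c<0$. This proves Corollary~\ref{cor}, without using Theorem~\ref{thm:djl}.

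For instance, start from $\mathbb{CP}^m\times\C^k$ with $m\ge1$, and make any sequence of toric blow ups along submanifolds lying over the coordinate hyperplanes of $\C^k$. The cross-section remains a simplex. So the resulting symplectic manifold has complete scalar-flat toric K\"ahler metrics, whatever the sizes of the blow ups.

\subsection{Unstable cross-sections}

Consider the quadrilateral
\[
y_1\ge0,\qquad y_2\ge0,\qquad y_1+Ny_2\le N,\qquad Ny_1+y_2\le N .
\]
Its two slanted edges have $\sigma$-measure less than $1/N$. Resolve its singular vertices by cuts so small that the total $\sigma$-measure of the new edges is less than $1/N$. This gives a Delzant polygon $Q_N$.

As $N\to\infty$, the polygon $Q_N$ tends to the unit square, and $\sigma$ tends to arc length on the two sides through the origin. For $c=0$, the affine functions $\la_N$ therefore converge to the solution of the limiting linear system. By symmetry this solution is $\la=\alpha+\alpha'(y_1+y_2)$. Testing with $1$ and $y_1$ gives
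\[
2\alpha+\alpha'=1,\qquad\frac\alpha2+\frac{\alpha'}3=\frac12 ,
\]
so $\alpha=-1$. Hence $\la_N(0)<0$ for large $N$, and $Q_N$ is not $0$-stable.

For $Q=\eps Q_N\times[0,R]^{n-3}$ and any $c\le0$, the function $\la$ does not depend on the last $n-3$ variables, by symmetry. After rescaling, it is the function associated with $Q_N$ and the constant $\eps(c-4(n-3)/R)$. For small $\eps$ it is still negative at the origin. So the toric manifold with moment polyhedron $Q\times[0,\infty)$ has no toric K\"ahler metric of bounded geometry with scalar curvature $c$. This completes the proof of Theorem~\ref{parallel}.

\end{document}
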